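# Helically symmetric *N*-particle solutions with arbitrary masses in scalar gravity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study $N$ point particles of arbitrary masses that rotate rigidly with angular velocity $\Omega$ and interact through the half-retarded + half-advanced field of Nordström's scalar gravity. We assume no symmetry of the configuration and make no post-Newtonian approximation. Let $M$ be the total mass and $m_{\min}$ the smallest mass. We prove that an equilibrium exists if $(M-m_{\min})\Omega<1$, that the constant $1$ is optimal for every $N$, and that at least $(N-1)!$ equilibria exist if $m_{\min}\Omega\ge 20$. For exponential coupling, equilibria exist for all masses and all $\Omega$.

---

Relativistic bodies can stay on circular orbits if incoming radiation makes up for what they emit. The half-retarded + half-advanced ("symmetric") field provides this balance, as Schild showed for two charges [1]. Circular two-body orbits with scalar and post-Minkowskian interactions have been studied in [2–5]. For more particles, the exact solutions known to us rely on the symmetry of a regular polygon. Louis-Martinez gave such solutions in electrodynamics [6]. In scalar gravity, Beig, Heinzle and Schmidt [7] proved that a regular polygon of $N$ equal masses has exactly one equilibrium radius for each $\Omega$. Elastic bodies were treated in [8], for weak coupling and subject to a differentiability conjecture. Newtonian theory needs no such symmetry: relative equilibria exist for all masses and all $\Omega$ [9,10]. In this paper we remove both the equality of the masses and the polygonal ansatz from the existence theorem of [7]. Unlike in Newtonian theory, the answer depends on $\Omega$. Equilibria always exist for slow and for fast rotation, but there may be none in between.

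We set Newton's constant and the speed of light to one. The field and the particles obey

$$
\Box\Phi=4\pi\rho\,F'(\Phi),\qquad \frac{d}{d\tau}\big[F(\Phi)\dot x^a\big]+F'(\Phi)\,\partial^a\Phi=0 \tag{1}
$$

on Minkowski space. As in [7], the field evaluated on a particle is the symmetric field of all the other particles. Our main concern is Nordström's coupling $F=1+\Phi$, which is the theory of [7]. More generally, we admit any convex $C^1$ function $F$ on $(-\infty,0]$ with $F(0)=F'(0)=1$, $F'>0$ and $\inf F\le0$. Let $-b$ be the zero of $F$, with $b=\infty$ if there is none. Thus $b=1$ for Nordström's coupling, and $b=\infty$ for the coupling $F=e^\Phi$ of Shapiro and Teukolsky [11].

An *equilibrium* is a solution of (1) in which $N\geq2$ particles of masses $m_i>0$ occupy distinct fixed positions in a frame rotating with angular velocity $\Omega>0$, inside the light cylinder $\Omega r<1$.

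**Theorem.** *For $F=1+\Phi$ and every $N\ge2$:*

**(a)** *If $(M-m_{\min})\Omega<1$, there is an equilibrium.*

**(b)** *The constant in* (a) *is optimal. If $m_1\Omega>1$, there is no equilibrium once $m_2,\dots,m_N$ are sufficiently small.*

**(c)** *If $m_{\min}\Omega\ge20$, there is an equilibrium for each of the $(N-1)!$ cyclic orders of the particles around the axis. For $N=2$ the condition $m_{\min}\Omega>1$ suffices.*

*For a general coupling:*

**(d)** *There is an equilibrium if $(M-m_{\min})\Omega<b$. If $b=\infty$, then for all masses and all $\Omega$ there is a collinear equilibrium for each of the $N!/2$ orderings on a line.*

The constants in (a) and (c) depend neither on $N$ nor on the mass ratios. By (a)–(c), the set of angular velocities that admit an equilibrium is disconnected when one mass dominates sufficiently.

### *Symmetric kernel for a point source.*

We multiply lengths and masses by $\Omega$, so that $\Omega=1$. Let $(r,\theta,z)$ be corotating cylindrical coordinates and $\alpha=(1-r^2)^{1/2}$. A particle of mass $m$ at $x'$ has the *charge* $q=m\alpha'F'(\Phi)$. Its retarded potential at $x$ is $-q/D$, where [7]

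$$
D=R-rr'\sin\sigma,\qquad R^2=r^2+r'^2-2rr'\cos\sigma+(z-z')^2,\qquad \sigma=\mu+R, \tag{2}
$$

and $\mu=\theta-\theta'$. The advanced potential is obtained by reversing $\mu$. The symmetric potential is therefore $-qG$, with

$$
G(x,x')=\frac12\Big[\frac1{D(\mu)}+\frac1{D(-\mu)}\Big]=G(x',x).
$$

We use (2) on the closed cylinder $r,r'\le1$. The delay $R\geq0$ is unique there, because chords of a circle are shorter than arcs. It is continuous and vanishes only for $x=x'$.

From $R^2=(r'-r\cos\sigma)^2+r^2\sin^2\sigma+(z-z')^2$ we get $(1-r')R\le D\le 2R$. Moreover, $D=0<R$ would require $r'=r\cos\sigma=1$, hence $\sin\sigma=0$ and $D=R$, which is absurd. By the implicit function theorem, $G$ is smooth and positive for $x\ne x'$, up to and including the light cylinder. With $G(x,x)=\infty$ it is continuous into $(0,\infty]$.

Differentiating (2) gives $DD_z=(z-z')(1-rr'\cos\sigma)$, so the vertical force is attractive. Unless all particles are at the same height, a highest one is pulled down. Hence *every equilibrium is planar*. From now on $z=z'=0$, so that $R\le2$, and we call $r=1$ the light circle.

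Put
$$u=\alpha^2,\qquad u'=\alpha'^2,\qquad h=u+u',\qquad s=h+R^2 .$$
Then $rr'\cos\sigma=1-s/2$ and $rr'\sin\sigma=R-D$. Squaring and adding yields

$$
4D(2R-D)=s^2-4uu'=R^4+2hR^2+(u-u')^2=(R^2+u'-u)^2+4uR^2 . \tag{3}
$$

From (2) we have $\sigma_\mu=1+R_\mu=R/D$ and $rDR_r=s/2-u$. Using (3) to simplify, we find

$$
D_\mu=\frac{Rs}{2D}-1,\qquad DD_{\mu\mu}=\frac{Rh}{D}-\frac s2-\frac{R^2uu'}{D^2}, \tag{4}
$$

$$
rDD_r=RD+\frac{u(u'-u-R^2)}2=\frac{D^2}2+\frac{(R^2+u'-u)^2}8+\frac{u(u'-u)}2 . \tag{5}
$$

These identities give the following bounds.

The expression (3) is at most $8RD$. It is at least each of $sR^2$, $4uR^2$ and $2\alpha R|u-u'|$. Therefore $Rs\le8D$, $uR\le2D$ and $\alpha|u-u'|\le4D$, and (4) and (5) give

$$
-1\le D_\mu\le3,\qquad |rD_r|\le R+2\alpha\le 2+2\alpha . \tag{6}
$$

The last form of (5) shows that

$$
rD_r>0\quad\text{if } r\ge r' \text{ or } u<D . \tag{7}
$$

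Since $Rh/D-s/2=[h(2R-D)-R^2D]/(2D)$ and $0<D(2R-D)\le R^2$,

$$
D_{\mu\mu}<0\quad\text{if } h<D^2 . \tag{8}
$$

We also need the mean of $G$ over the light circle. Since $d\mu/D=d\sigma/R$, the Cauchy–Schwarz inequality gives, for $r=1$ and $r'<1$,

$$
\int_0^{2\pi}G\,\frac{d\mu}{2\pi}=\int_0^{2\pi}\frac{d\sigma}{2\pi|1-r'e^{i\sigma}|}\le\Big(\int_0^{2\pi}\frac{d\sigma}{2\pi|1-r'e^{i\sigma}|^2}\Big)^{1/2}=\frac1{\alpha'} . \tag{9}
$$

It remains to describe $G$ when $x$ and $x'$ converge to a common point $y$.

Suppose first that $|y|<1$. In complex notation write $x-x'=\delta n$ with $|n|=1$, and $R=\delta\varrho$. Then (2) reads $\varrho=|n+x'(1-e^{-i\delta\varrho})/\delta|$. At $\delta=0$ this becomes $\varrho=|n+i\varrho x'|$, which has a single positive root, and the root is simple. Thus $D/\delta$ and $\delta G$ are smooth positive functions of $(x',\delta,n)$ up to $\delta=0$. It follows that

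$$
G\asymp\delta^{-1},\qquad (x-x')\cdot\nabla G=-(1+o(1))G,\qquad (\nabla+\nabla')G=O(G). \tag{10}
$$

Now let $|y|=1$, so that $s,\sigma,\mu\to0$. Define $X=-\alpha^2r\partial_r$, and likewise $X'$. We add (5) to its primed counterpart and eliminate $(u-u')^2$ by (3):

$$
\begin{aligned}
(X+X')D&=-hR+\frac{h(u-u')^2+(u^2+u'^2)R^2}{2D}\\
&=3hR+2R^3-(2h+R^2)D-\frac{R^2s(3h+R^2)}{4D}\\
&=(3-2h-R^2)D-\Big[\tfrac12R(3h+R^2)-3D\Big]D_\mu .
\end{aligned}
$$

On the other hand, expanding $\sigma=\arcsin[(R-D)/(rr')]$ with $|R-D|\le R$ gives

$$
\mu=\sigma-R=-D+\tfrac12Rh+\tfrac16R^3+O(sD)+O(Rs^2).
$$

Because $Rs\le8D$, the square bracket above equals $3\mu+O(sD)$. Since $D_\mu$ is bounded, $(X+X'+3\mu\partial_\mu)D=(3+O(s))D$. The operator is unchanged under $\mu\to-\mu$, so

$$
(X+X'+3\mu\partial_\mu)\,G=-(3+o(1))\,G . \tag{11}
$$

### *Equilibrium conditions for N point masses.*

Let $\Psi_i(x)=\sum_{j\ne i}q_jG(x,x_j)$, so that the field acting on particle $i$ is $-\Psi_i$. When no argument is shown, $\Psi_i$ and its derivatives are evaluated at $x_i$. The field is constant along a corotating world line, whose acceleration is $\partial^a\log\alpha$. Hence (1) reduces to

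$$
q_i=m_i\alpha_iF'(-\Psi_i),\qquad \nabla\big[\alpha F(-\Psi_i)\big]\big|_{x_i}=0 . \tag{12}
$$

For $F=1+\Phi$ we have $q_i=m_i\alpha_i$ and $(1-\Psi_i)\nabla\log\alpha_i=\nabla\Psi_i$. In polar coordinates this gives

$$
r_i^2(1-\Psi_i)=X\Psi_i,\qquad \partial_\theta\Psi_i=0 . \tag{13}
$$

If $o$ is a particle of largest radius, then (7) and (13) imply

$$
\Psi_o<1 . \tag{14}
$$

The system (13) involves only positions and charges, and it makes sense on the closed disc. We shall twice use the following fact, which plays the role of Shub's lemma [12] in Newtonian theory.

**Lemma.** *There is no sequence of solutions of* (13)*, with positive charges and distinct positions in the closed disc, in which a nonempty set $C$ of particles converges to a point $y$ of the light circle, while the remaining particles converge to points other than $y$ and their charges tend to zero.*

To prove it, measure angles from $y$. Multiply the two equations (13) by $q_i$ and $3q_i\theta_i$, and sum over $C$:

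$$
\sum_{i\in C}q_ir_i^2=\sum_{i\in C}q_i\,(r_i^2+X+3\theta_i\partial_\theta)\Psi_i .
$$

Particles outside $C$ contribute $o(\sum_Cq_i)$ to the right side. By (11), each pair in $C$ contributes $(2-3+o(1))q_iq_jG(x_i,x_j)$, which is eventually negative. The left side is $(1+o(1))\sum_Cq_i$, a contradiction. ∎

### *Equilibrium configurations below the threshold.*

We prove (d), which contains (a). We minimize a version of the Fokker action [13] restricted to corotating configurations. The treatment of collinear configurations follows the variational proof of Moulton's theorem [10]. The difficulty specific to the present problem is that the action stays finite when a particle reaches the light circle, where its charge vanishes.

For $0\le p\le1$ let $f(p)=\sup_{\phi\le0}[p\phi-F(\phi)]$. This function is lower semicontinuous, takes values in $[-1,\infty]$, and satisfies $f(0)\ge0$. By convexity, for $0\le\Psi<\infty$,

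$$
f(p)+p\Psi\ge-F(-\Psi). \tag{15}
$$

Equality holds for $p=F'(-\Psi)$, and only for this $p$ if $\Psi>0$.

For $x_i$ in the closed disc and $p_i\in[0,1]$, put $q_i=m_i\alpha_ip_i$ and

$$
W=\sum_im_i\alpha_if(p_i)+\sum_{i<j}q_iq_jG(x_i,x_j),
$$

with the convention $0\cdot\infty=0$. The function $W$ is lower semicontinuous on a compact set. It is bounded below, and it vanishes when all particles are on the light circle. Hence it has a minimizer, with finite value.

At the minimizer, each pair $(x_i,p_i)$ minimizes the part of $W$ that depends on it,

$$
W_i(x,p)=m_i\alpha(x)\,\big[f(p)+p\Psi_i(x)\big].
$$

Particles with nonzero charge lie in the open disc, so $\Psi_i$ is continuous near the light circle. By (9), its mean over that circle is at most

$$
\sum_{j\ne i}m_jp_j\le M-m_{\min}<b .
$$

Consequently there is a point $x$ of the open disc with $\Psi_i(x)<b$. At this point the equality case of (15) gives a negative value of $W_i$, so $\min W_i<0$.

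Since $W_i\ge0$ whenever $\alpha=0$ or $p=0$, every charge is positive. All particles therefore lie in the open disc, and their positions are distinct because $W$ is finite. Now (15) shows that $p_i=F'(-\Psi_i)$ and that $x_i$ is a local maximum of $\alpha F(-\Psi_i)$. These statements imply (12), and the first assertion of (d) follows. Note that $F(\Phi)>0$ at every particle of this equilibrium.

If $b=\infty$, then $f(0)=0$, so particles of zero charge contribute nothing to $W$. Minimize $W$ over configurations on a diameter with $x_1\le\dots\le x_N$, for any labelling. The charged particles of a minimizer occupy distinct interior points.

Suppose some particles are uncharged. We may give them $p=0$ and move them to further distinct interior points, respecting the order, without changing $W$. Giving one of them $p=F'(-\Psi_i)$ then lowers $W$, because $F>0$ everywhere. This is impossible.

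All particles are thus charged and strictly ordered, and (12) holds along the diameter. The transverse component of (12) vanishes by reflection symmetry. This proves (d).

### *Non-existence above the threshold.*

From now on $F=1+\Phi$. Suppose that (b) fails. Then there is a sequence of equilibria with $m_1>1$ fixed and $m_j\to0$ for $j\ge2$. Passing to a subsequence, we may assume $x_i\to y_i$. Let $C=\{i:y_i=y_1\}$. Charges outside $C$ tend to zero, so the Lemma gives $|y_1|<1$.

We claim that $C=\{1\}$. Put

$$
\delta_i=|x_i-x_1|,\qquad U_C=\sum_{i<j\in C}q_iq_jG(x_i,x_j).
$$

Take the scalar product of $(1-\Psi_i)\nabla\log\alpha_i=\nabla\Psi_i$ with $q_i(x_i-x_1)$ and sum over $C$. The left side is $O(\sum_Cq_i\delta_i)+o(U_C)$. On the right side each pair in $C$ contributes

$$
q_iq_j\big[(x_i-x_j)\cdot\nabla_i+(x_j-x_1)\cdot(\nabla_i+\nabla_j)\big]G=-(1+o(1))\,q_iq_jG
$$

by (10), and the other particles contribute $O(\sum_Cq_i\delta_i)$. Hence $U_C=O(\sum_Cq_i\delta_i)$.

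However, $q_1$ is bounded away from zero, so (10) also gives $U_C\ge\text{const}\cdot\sum_{i\in C\setminus\{1\}}q_i/\delta_i$ with a positive constant. As $\delta_i\to0$, the two estimates are incompatible unless $C=\{1\}$.

It follows that $\Psi_1$ and $\nabla\Psi_1$ tend to zero. Then $\nabla\log\alpha_1\to0$, which means $y_1=0$. All other limits $y_j$ are nonzero. Along a further subsequence, the outermost particle is therefore a fixed $o\ne1$. Since $G(x,0)=1/|x|$,

$$
\liminf\Psi_o\ge m_1/|y_o|>1 ,
$$

contradicting (14). This proves (b).

### *Equilibrium configurations near the light cylinder.*

To prove (c), we treat the charges as unknowns and deform the problem to one in which all particles lie on the light circle. We first need explicit bounds on the kernel near that circle. Let $d\in(0,\pi]$ denote the angular distance between $x$ and $x'$.

For $r=r'=1$ and $0<\mu<2\pi$, write $D_0(\mu)$ for $D$. Then

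$$
\mu=\sigma-2\sin\tfrac\sigma2,\qquad D_0=2\sin\tfrac\sigma2-\sin\sigma .
$$

By (8), $D_0$ is concave in $\mu$. It vanishes at both endpoints and has its maximum $3\sqrt3/2$ at $\sigma=4\pi/3$. The value $\mu=\pi$ is reached between $\sigma=4\pi/3$ and $\sigma=3\pi/2$, and $D_0=1+\sqrt2$ at the latter point. Concavity gives $D_0(\pi)\ge1+\sqrt2$, and together with (6),

$$
D_0\ge0.76\,d,\qquad D_0(d)\le3d,\qquad D_0(2\pi-d)\le d . \tag{16}
$$

Call a pair of points *admissible* if $\alpha,\alpha'\le\min(3/20,\,d/5)$. Admissibility is preserved when either point moves radially outwards. For an admissible pair, $|\log r|\le0.52\,u$, and $|rD_r|\le2.3$ by (6). The same holds for the primed variables. Integrating in the radii, we obtain

$$
|D-D_0|\le1.2\,h\le\min(0.054,\ 0.072\,d).
$$

Therefore $2d/3\le D\le8/3$. In particular $h\le2d^2/25<D^2$, which also implies $u<D$. By (6)–(8) and (16), every admissible pair satisfies

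$$
G\ge\max\Big(\frac38,\frac3{5d}\Big),\qquad G_{\mu\mu}>0,\qquad 0<-rG_r\le\frac{3.5\,G}{d}. \tag{17}
$$

Label the particles in the desired cyclic order and let

$$
\Theta=\{0=\theta_1<\theta_2<\dots<\theta_N<2\pi\}.
$$

Write $d_{ij}$ for the angular distances, and consider the open set

$$
\mathcal O=\big\{(q,\theta):\ \theta\in\Theta,\ \ 0<q_j<\min(3,2d_{ij})\text{ for all }i\ne j\big\}.
$$

For a parameter $\varepsilon\in[0,1/20]^N$, define the radii by $\alpha_i=\varepsilon_iq_i$. All pairs of particles are then admissible. The angular equation for $i=1$ in (13) follows from the others, because $\sum_iq_i\partial_\theta\Psi_i=0$. The remaining equations define a map $E_\varepsilon:\mathcal O\to\mathbb R^{2N-1}$. For $\varepsilon_i=1/m_i$, its zeros are equilibria in the prescribed order.

We use the Brouwer degree [14]. It is defined when the zero set is compact, and it is invariant under homotopies whose total zero set is compact. It equals $\pm1$ when there is exactly one zero and that zero is nondegenerate. A nonzero degree implies that a zero exists.

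*Step 1: the zeros of all the maps $E_\varepsilon$ lie in one compact subset of $\mathcal O$.* On $\mathcal O$ we have $\alpha_i^2/d_{ij}\le q_i/200$ and $r_i^2>0.97$. At a zero, (13) and (17) therefore give

$$
1-q_i/50\le\Psi_i\le1 . \tag{18}
$$

By (17) again, $q_j\le\min(8/3,\,5d_{ij}/3)$. So a sequence of zeros can leave every compact subset of $\mathcal O$ only if some charge tends to zero along a subsequence.

Suppose this happens. Pass to a subsequence along which $\varepsilon,q,\theta$ converge, and use the same letters for the limits. Let $S=\{k:q_k>0\}$. If $S$ is empty, all particles converge to the light circle with vanishing charges, which the Lemma forbids.

Otherwise choose $i\notin S$, and note that $r_i=1$ in the limit. Because $d_{jk}\ge q_k/2$, each particle of $S$ stays away from all other particles. Thus (13) and (18) hold in the limit for the particles of $S$, with sums restricted to $S$.

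Let $k\in S$ be closest in angle to $\theta_i$, and put

$$
V(r,\theta)=\sum_{j\in S\setminus\{k\}}q_jG\big((r,\theta),x_j\big).
$$

Take $\theta$ on a shortest arc from $\theta_k$ to $\theta_i$, and $j\in S\setminus\{k\}$. By the choice of $k$, the angle $\theta$ is at least as far from $\theta_j$ as from $\theta_k$. Its distance from $\theta_j$ is therefore at least $d_{jk}/2$. Since $\alpha_j,\alpha_k\le d_{jk}/10$, the pair formed by $(r_k,\theta)$ and $x_j$ is admissible.

Consequently $V(r_k,\cdot)$ is convex on the arc. Its derivative vanishes at $\theta_k$ by (13), so

$$
V(r_k,\theta_i)\ge V(r_k,\theta_k)\ge1-q_k/50 .
$$

Now increase the radius from $r_k$ to $1$. By (17), each term of $V$ is multiplied by at least

$$
1-3.5\cdot0.52\,\alpha_k^2/d_{ij}\ge1-q_k/50,
$$

where we used $\alpha_k\le q_k/20$ and $\alpha_k\le d_{ij}/5$. Particle $k$ itself contributes at least $3q_k/8$ to $\Psi_i$. Altogether,

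$$
\liminf\Psi_i\ge(1-q_k/50)^2+3q_k/8>1 ,
$$

contradicting (18).

*Step 2: $E_0$ has degree $\pm1$.* Let $g(\mu)$ be the kernel $G$ on the light circle. The equations $E_0=0$ are

$$
\sum_{j\ne i}q_j\,g(\theta_i-\theta_j)=1,\qquad \sum_{j\ne i}q_j\,g'(\theta_i-\theta_j)=0 . \tag{19}
$$

By (17), every solution in $(0,\infty)^N\times\Theta$ lies in $\mathcal O$. We may therefore compute the degree on this larger set.

For fixed $q$, the function $\sum_{i<j}q_iq_jg(\theta_j-\theta_i)$ has positive definite Hessian on $\Theta$ and diverges at the boundary. The angular equations thus have a unique, nondegenerate solution $\theta(q)$, which depends continuously on the ratios of the charges. The same convexity argument is used for Newtonian co-circular configurations in [15].

In the first group of equations (19), replace $g$ by $g_\lambda=(1-\lambda)g+\lambda$, with $0\le\lambda\le1$. Leave the angular equations unchanged; they imply the corresponding equations for $g_\lambda$.

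At a zero, let $i$ follow $k$ in the cyclic order, with angular gap $\delta\in(0,2\pi)$. The function $v(\theta)=\sum_{j\ne i,k}q_jg_\lambda(\theta-\theta_j)$ is convex across this gap. The equations for particle $k$ say that

$$
v(\theta_k)=1-q_ig_\lambda(\delta),\qquad v'(\theta_k)=q_ig_\lambda'(\delta).
$$

The first equation for particle $i$ then gives

$$
1=v(\theta_i)+q_kg_\lambda(\delta)\ge1-q_ig_\lambda(\delta)+\delta q_ig'_\lambda(\delta)+q_kg_\lambda(\delta).
$$

For $\delta\le\pi$, (6) and (16) imply $-\delta g'(\delta)\le4g(\delta)$. For $\delta\ge\pi$ we have $g'(\delta)\ge0$, by convexity and symmetry. In both cases $q_k\le5q_i$.

Going around the circle, we see that all ratios of charges are bounded. Hence $\theta(q)$ stays in a compact subset of $\Theta$, and the first group of equations bounds the charges above and away from zero. The homotopy therefore has a compact zero set.

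At $\lambda=1$ the first group reads $\sum_{j\ne i}q_j=1$. The only zero is $q_i=1/(N-1)$, $\theta=\theta(q)$. Its Jacobian is block triangular with invertible diagonal blocks, so the degree is $\pm1$.

By Steps 1 and 2, every $E_\varepsilon$ has a zero. This proves the first assertion of (c). By (13) and (17), these equilibria also satisfy $1+\Phi>0$ at every particle.

Finally, let $N=2$ and $m_1,m_2>1$. Place the particles on opposite sides of the axis, so that the angular equations hold by symmetry. The radial equations are $e_1=e_2=0$, where

$$
e_1=r_1(1-m_2\alpha_2G)+m_2\alpha_2\alpha_1^2\,\partial_{r_1}G,
$$

and $e_2$ is obtained by exchanging indices. Both functions are continuous on the square $[0,1]^2$ minus the origin. Here

$$
G^{-1}=D=R+r_1r_2\sin R,\qquad D\,\partial_{r_1}R=r_1+r_2\cos R .
$$

Since $R\le r_1+r_2$, both radial derivatives of $G$ are negative when $r_1+r_2\le1$.

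Follow the boundary of the square counterclockwise, avoiding the origin by a small arc.

- On the arc, $e_1<0$ and $e_2<0$.
- Along $r_2=0$ we have $e_2<0$, until $e=(1-m_2,0)$ at the corner $(1,0)$.
- Along $r_1=1$ we have $e_2=r_2>0$, until $e=(1,1)$ at the corner $(1,1)$.
- Along $r_2=1$ we have $e_1=r_1>0$, until $e=(0,1-m_1)$ at the corner $(0,1)$.
- Along $r_1=0$ we have $e_1<0$, back to the arc.

The vector $e$ makes one clockwise turn, so it has a zero inside the square. This completes the proof of the Theorem. ∎

### *Ultrarelativistic limit.*

We restore $\Omega$ and let it tend to infinity at fixed masses. Since $D\le R+1\le3$, inequality (14) gives $\sum_{j\ne o}m_j\Omega\,\alpha_j<3$. As $\alpha_o\le\alpha_j$, every particle of *every* equilibrium satisfies

$$
\big(1-\Omega^2r_i^2\big)^{1/2}<\frac3{m_{\min}\Omega}.
$$

Thus the behaviour $r\propto\Omega^{-1}$, observed numerically for the polygon in [7], holds for all masses and all equilibria.

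For the equilibria constructed in Steps 1 and 2, the dimensionless charges $q_i$ lie between a positive constant depending only on $N$ and $8/3$. Their Lorentz factors and radii are

$$
\gamma_i=\frac{m_i\Omega}{q_i},\qquad r_i=\frac1\Omega\Big[1-\frac{q_i^2}{2m_i^2\Omega^2}+O(\Omega^{-4})\Big].
$$

Every limit point of $(q,\theta)$ solves (19), in which the masses no longer appear: the particles compensate for unequal masses by unequal Lorentz factors. The regular polygon with equal charges is one solution of (19). For $N=2$ it is the only one, with $q_1=q_2=2\kappa(1+\sin\kappa)$, where $\kappa=\cos\kappa$.

We have not proved uniqueness for $N\ge3$, even in this limit, and we do not claim that the constant $20$ is optimal. In the interval $(M-m_{\min})^{-1}\le\Omega<20/m_{\min}$, equilibria exist for equal masses by [7] and can fail to exist by (b). The exact boundary between these two behaviours remains open.

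---

[1] A. Schild, Phys. Rev. **131**, 2762 (1963).

[2] C. M. Andersen and H. C. von Baeyer, Ann. Phys. (N.Y.) **60**, 67 (1970).

[3] J. L. Friedman and K. Uryū, Phys. Rev. D **73**, 104039 (2006); gr-qc/0510002.

[4] J.-P. Bruneton, gr-qc/0611021.

[5] M. M. Glenz and K. Uryū, arXiv:0704.3769.

[6] D. J. Louis-Martinez, hep-th/0308199.

[7] R. Beig, J. M. Heinzle and B. G. Schmidt, Phys. Rev. Lett. **98**, 121102 (2007); gr-qc/0612066.

[8] R. Beig and B. G. Schmidt, Gen. Relativ. Gravit. **41**, 2031 (2009); arXiv:0905.2437.

[9] F. R. Moulton, Ann. Math. **12**, 1 (1910).

[10] S. Smale, Invent. Math. **11**, 45 (1970).

[11] S. L. Shapiro and S. A. Teukolsky, Phys. Rev. D **47**, 1529 (1993).

[12] M. Shub, in *Manifolds – Amsterdam 1970*, Lecture Notes in Mathematics **197** (Springer, 1971), p. 199.

[13] A. D. Fokker, Z. Phys. **58**, 386 (1929).

[14] K. Deimling, *Nonlinear Functional Analysis* (Springer, 1985), Ch. 1.

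[15] J. M. Cors, G. R. Hall and G. E. Roberts, Physica D **280–281**, 44 (2014).
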